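\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\tod}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

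\title{\bf Conservation laws and unconditional limit theory\\ for statistics of random tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Voronoi tessellation, or a Laguerre tessellation with bounded weights, generated by a stationary Poisson process in $\R^d$, $d\ge2$. Under a moment condition, we determine all measurable cell statistics whose limiting variance vanishes. They are the sums of a multiple of the cell volume and of an antisymmetric flux through the facets, where the flux through a facet depends only on the generators of the cells that touch it. For these statistics the minus-sampling estimator has Gaussian fluctuations of surface order. It follows that the estimator of every nonzero cell characteristic has a non-degenerate normal limit, at one of two rates. Among continuous motion invariant characteristics, the faster rate occurs only for multiples of the volume.
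\end{abstract}

\section{Introduction}

Voronoi tessellations and their weighted relatives are the standard stochastic models of cellular structure \cite{LZ,OBSC,SW}. When the generators form a Poisson process, the sum of a geometric characteristic over the cells in a large window obeys a central limit theorem \cite{AB,He,LSY,LPS,PY}. Flimmel, Pawlas and Yukich \cite{FPY} proved such a theorem for the minus-sampling estimator of a mean characteristic of the typical cell. These results describe the fluctuations only if the limiting variance per unit volume is positive, and sometimes it is not. The volumes of the cells add up to the volume of the window, apart from a boundary error. In the plane, Euler's relation has a similar effect on the number of sides minus six. In this paper we find all the exceptions, together with their limit laws.

Positivity of the variance has so far been treated one statistic at a time. Penrose and Yukich \cite[Theorem 2.1]{PY} deduce it from non-degeneracy of the add-one cost, and general lower bounds for variances are given in \cite{LPS,ST}. To apply such criteria one builds configurations adapted to the statistic. This is done in \cite[Section 5]{FPY} for the distribution function of the volume and for the mean surface area; see also \cite{BGH} for a recent lower bound for particular Laguerre statistics. In the opposite direction, Klatt, Last, Lotz and Yogeshwaran \cite{KLLY} obtain vanishing variance for well-mixing transports of Lebesgue measure, including Voronoi volumes. As far as we know, the set of all degenerate statistics has not been described, even for planar Voronoi tessellations.

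The model is the following. Let $d\ge2$, let $\Q$ be a probability measure with compact support $\MM\subseteq[0,\infty)$, and put $\mu:=\max\MM$. Elements of $E:=\R^d\times\MM$ are called \emph{sites}. We use the same letter $x$ for a site and for its location, and we write $m_x$ for its mark. The \emph{power} of $x$ and its \emph{cell} in a locally finite configuration $X\ni x$ are
$$
\rho_x(y):=\|y-x\|^2-m_x^2,\qquad C(x,X):=\{y\in\R^d:\rho_x(y)\le\rho_z(y)\text{ for all }z\in X\}.
$$
Let $\eta$ be a Poisson process on $E$ whose intensity measure $\nu$ is the product of Lebesgue measure and $\Q$. Its cells form the Poisson--Laguerre tessellation. If $\MM$ is a single point, this is the Poisson--Voronoi tessellation.

Our first result says that a cell statistic has vanishing variance exactly when it is a multiple of the volume plus a quantity exchanged locally between neighboring cells. No continuity or rotation invariance is assumed. The statement is analogous to Leonov's coboundary criterion for stationary sequences \cite{Le} and to the description of null Lagrangians as divergences \cite{Ol}. The difficulty here is that the neighbor relation changes with the configuration. Our second result is a central limit theorem for the minus-sampling estimator with no hypothesis on the variance.

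\section{Main results}

We write $X\cup z$ for $X\cup\{z\}$, and $B_r(y)$ for the closed ball of radius $r$ around $y$. For finite configurations, ``almost every'' refers to the powers of $\nu$. A configuration is \emph{generic} if any $d+1$ or fewer of its sites have affinely independent locations, and no $d+2$ of its sites have the same power at any point. Almost every finite configuration is generic, and so is $\eta$.

For generic $X$ and $\emptyset\ne\tau\subseteq X$ put
$$
F(\tau,X):=\bigcap_{x\in\tau}C(x,X),\qquad N(\tau,X):=\{w\in X: C(w,X)\cap F(\tau,X)\ne\emptyset\}.
$$
If the face $F(\tau,X)$ is nonempty and bounded, the pair $(\tau,N(\tau,X))$ is called its \emph{star}.

\begin{defn}
A \emph{cell score} $\xi(x,X)$ is a measurable, translation invariant real function of $x$ and $N(x,X)$. It is zero if $C(x,X)$ is empty or unbounded, or if $x\notin X$.

A \emph{flux} $\phi(x,w,X)$ is a measurable, translation invariant real function of $x$, $w$ and $N(\{x,w\},X)$ such that $\phi(x,w,X)=-\phi(w,x,X)$. It is zero unless the cells of $x$ and $w$ share a bounded facet.
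\end{defn}

Every measurable translation invariant function $h$ of polytopes defines a cell score $\xi_h(x,X):=h(C(x,X))$. These are the characteristics considered in \cite{FPY}. A cell score may also involve the generator and its neighbors, so that sums over the edges or simplices of the Delaunay triangulation are included.

\begin{defn}
A cell score satisfies the \emph{$p$-moment condition} if $\E|\xi(x,\eta\cup A)|^p$ is an essentially bounded function of $(x,z,z')\in E^3$ for each of $A=\{x\}$, $\{x,z\}$, $\{x,z,z'\}$.
\end{defn}

This holds for all $p$ if $\xi$ is bounded by a polynomial in the diameter and the number of facets of the cell. Let $W_\la$ be the centered cube of volume $\la$ with edges parallel to the axes. Let $\0_M$ be a site at the origin with an independent mark of law $\Q$. The \emph{minus-sampling estimator} of $\theta(\xi):=\E\xi(\0_M,\eta\cup\0_M)$ is
$$
H_\la(\xi):=\sum_{x\in\eta}\frac{\xi(x,\eta)\,\1\{C(x,\eta)\subseteq W_\la\}}{\Vol(W_\la\ominus C(x,\eta))},
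$$
where $W\ominus C:=\{y:C+y\subseteq W\}$. We call $\xi$ \emph{nonzero} if $\PP(\xi(\0_M,\eta\cup\0_M)\ne0)>0$. The limiting variance and the add-one cost are
\begin{align*}
\sigma^2(\xi)&:=\lim_{\la\to\infty}\la^{-1}\Var\sum_{x\in\eta\cap W_\la}\xi(x,\eta),\\
\Delta_z&:=\sum_{x\in\eta\cup z}\big(\xi(x,\eta\cup z)-\xi(x,\eta)\big).
\end{align*}
The limit exists and is finite under the $p$-moment condition with $p>2$; see Lemma \ref{var}.

\begin{thm}\label{main}
Let $\xi$ be a cell score satisfying the $p$-moment condition for some $p>2$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\sigma^2(\xi)=0$.
\item For almost every $z\in E$ we have $\Delta_z=0$ almost surely.
\item There are a constant $\gamma\in\R$ and a flux $\phi$ such that, almost surely, for all $x\in\eta$,
\begin{equation}\label{law}
\xi(x,\eta)=\gamma\Vol(C(x,\eta))+\sum_{w\in\eta}\phi(x,w,\eta).
\end{equation}
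\end{enumerate}
The equivalence of (b) and (c) holds without any moment condition.
\end{thm}

We call a score of the form \eqref{law} a \emph{conservation law}.

\begin{thm}\label{clt}
Let $\xi$ be a nonzero cell score satisfying the $p$-moment condition for some $p>4$, and let $\la\to\infty$.
\begin{enumerate}[(i)]
\item If $\xi$ is not a conservation law, then $\sigma^2(\xi)\in(0,\infty)$ and
$$\la^{1/2}\big(H_\la(\xi)-\theta(\xi)\big)\tod \mathcal N(0,\sigma^2(\xi)).$$
\item If $\xi$ is a conservation law, then the constant $\sigma_\partial^2(\xi)$ at \eqref{surf} belongs to $(0,\infty)$ and
$$\la^{(d+1)/(2d)}\big(H_\la(\xi)-\theta(\xi)\big)\tod \mathcal N(0,\sigma_\partial^2(\xi)).$$
\end{enumerate}
\end{thm}

\noindent{\em Remarks.} (i) The main assertion of Theorem \ref{main} is that (b) implies (c). The equivalence of (a) and (b) is essentially contained in \cite{PY,ST}, and for the scores $\xi_h$ the convergence in Theorem \ref{clt}(i) is that of \cite{FPY}. Surface order limit theorems for other Voronoi statistics appear in \cite{LSY,TY}.

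\noindent(ii) For every flux, the right side of \eqref{law} is again a cell score. Thus \eqref{law} parametrizes all solutions of (b).

\noindent(iii) There are infinitely many independent conservation laws, even among the $\xi_h$. Let $j\le d-2$, let $\alpha(F,P)$ be the normalized internal angle of a polytope $P$ at its face $F$, and let $a$ be translation invariant. Then
$$
h(P):=\sum_{F\text{ a $j$-face of }P}a(F)\Big(\alpha(F,P)-\frac1{d-j+1}\Big)
$$
is a conservation law, by \eqref{bal} below. For $d=2$ this gives the number of sides minus six. For $d=3$, $j=1$ and $a$ the length, it gives the combination of edge length and mean width found by MacPherson and Srolovitz \cite{MS} in their law of grain growth.

\noindent(iv) Our proofs use the convexity of the cells and the boundedness of the marks. They do not cover the Johnson--Mehl tessellations also treated in \cite{FPY}. We make no claim about moments of $\phi$.

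\vskip.3cm
\noindent{\bf Applications.} For continuous characteristics the conservation laws can be listed explicitly. A \emph{convex body} is here a compact convex set with interior points, and $S_{d-1}(K,\cdot)$ is its surface area measure.

\begin{thm}\label{cont}
Let $h$ be a translation invariant function of convex bodies, continuous in the Hausdorff metric, and let $\xi_h$ satisfy the $p$-moment condition for some $p>2$. Then $\sigma^2(\xi_h)=0$ if and only if
$$
h(K)=\gamma\Vol(K)+\int_{\mathbb S^{d-1}}f(u)\,S_{d-1}(K,\dint u)
$$
for a constant $\gamma$ and a continuous odd function $f$. If $h$ is also rotation invariant, then $\sigma^2(\xi_h)=0$ if and only if $h$ is a multiple of the volume.
\end{thm}

Thus finitely many such motion invariant characteristics have a positive definite limiting covariance matrix exactly when they are linearly independent modulo the volume. The next result concerns the estimation of distributions. We write $V_j$ for the $j$th intrinsic volume.

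\begin{thm}\label{dist}
(i) Every bounded, nonnegative, nonzero cell score has $\sigma^2(\xi)>0$. In particular, this holds for the indicator of any set of cells of positive probability.

\noindent(ii) Let $1\le j\le d$ and $h=f(V_j)$, where $f:(0,\infty)\to\R$ is measurable and $\xi_h$ satisfies the $p$-moment condition for some $p>2$. Then $\sigma^2(\xi_h)=0$ if and only if either $f=0$ almost everywhere, or $j=d$ and $f(v)=\gamma v$ almost everywhere for some $\gamma$.
\end{thm}

By (ii), the estimators of the distribution function of $V_j$ at distinct positive thresholds have a nonsingular limiting covariance matrix.

\section{Conservative scores on tessellations}\label{geom}

In this section we study scores whose total is unaffected by the insertion of a site. We show that such a score can be moved from the cells to their facets, from there to the faces of the next lower dimension, and so on (Proposition \ref{descent}). At the vertices it becomes a cocycle, and only the volume survives (Proposition \ref{vertex}).

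We use some elementary properties of a generic configuration $X$ without comment. Near any point, the tessellation is the normal fan of the simplex spanned by the sites of least power there. Hence a nonempty face $F=F(\tau,X)$ is a simple polyhedron of dimension $d+1-|\tau|$, with facets $F(\tau\cup w,X)$, $w\in N(\tau,X)\setminus\tau$. Its star determines the stars of its faces, and is not changed by deleting sites outside $N(\tau,X)$. The face lattice of a bounded face is stable under small perturbations of the sites. A site in the interior of the convex hull of the others has a bounded, possibly empty, cell. On $F$ the sites of $\tau$ have a common power $\rho_\tau$, and we define the \emph{cap} of a site $z$ on $F$ by
$$F_z:=\{y\in F:\rho_z(y)\le\rho_\tau(y)\}.$$
Inserting a site with empty cap does not change the star of $F$.

\begin{defn}
A \emph{face score} is a measurable translation invariant real function $g$ of stars. We write $g(\tau,X)$ for its value at the star of $F(\tau,X)$. We put $g(\tau,X):=0$ if $\tau\not\subseteq X$ or if this face is empty or unbounded. The score has \emph{level} $k$ if it vanishes whenever $|\tau|\le k$. Its \emph{total} on a finite $X$ is $G(X):=\sum_\tau g(\tau,X)$.

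A site $z$ is \emph{interior} to a nonempty finite $X$ if every cell of $X$ which meets $C(z,X\cup z)$ is bounded. The score is \emph{conservative} if
\begin{equation}\label{cons}
G(X\cup z)=G(X)
\end{equation}
for almost every pair $(X,z)$ with $z$ interior to $X$.
\end{defn}

Fix a conservative face score $g$. To dispose of null sets, call a countable dense set $\cZ\subseteq E$ \emph{good} if its finite subsets are generic and \eqref{cons} holds whenever $X\cup z\subseteq\cZ$ and $z$ is interior to $X$. An i.i.d.\ sequence with a law equivalent to $\nu$ is almost surely good, and so is its union with almost every finite set. In the next four lemmas $\cZ$ is a fixed good set.

\begin{lem}\label{frame}
For every finite $S\subseteq\cZ$ and $r>0$ there is a set $Y\subseteq\cZ$ of $2d+2$ sites outside $B_r(\0)$ such that $G(Y\cup X)=G(Y)$ for all $X\subseteq S$. We call $Y$ a \emph{frame} for $S$.
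\end{lem}

\begin{proof}
Choose $d+1$ sites $Y_1$ outside $B_r(\0)$ with $S$ in the interior of $\conv Y_1$. The cells $C(z,Y_1\cup z)$, $z\in S$, are bounded. Choose $d+1$ further sites $Y_2$ with $Y_1$ in the interior of $\conv Y_2$, so distant that on these cells their powers exceed those of $Y_1$. Put $Y:=Y_1\cup Y_2$. In $Y\cup X$ only the sites of $Y_2$ have unbounded cells, so every $z\in S\setminus X$ is interior to $Y\cup X$. Now insert the sites one at a time.
\end{proof}

In Lemmas \ref{caps}--\ref{finite} we assume that $g$ has level $k<d$, and we fix $\tau\subseteq\cZ$ with $|\tau|=k+1$. The first of them turns \eqref{cons}, which involves many faces, into an identity for a single face.

\begin{lem}\label{caps}
Let $\tau\subseteq X\subseteq\cZ$ with $X$ finite and $F:=F(\tau,X)$ nonempty and bounded. Let $z_1,\dots,z_m\in\cZ$. Suppose that each facet of $F$, and each of the caps $F_{z_i}$, is disjoint from at least one cap $F_{z_j}$. Then, with $z_I:=\{z_i:i\in I\}$,
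\begin{equation}\label{mixed}
\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}g(\tau,X\cup z_I)=0.
\end{equation}
\end{lem}

\begin{proof}
If some $z_j$ belongs to $X$ or has empty cap, the terms cancel in pairs. Assume that this is not the case. By genericity, each $z_j$ then satisfies $\rho_{z_j}<\rho_\tau$ somewhere on $F$. The terms of \eqref{mixed} do not change if $X$ is replaced by $X':=N\cup Y$, where $N:=N(\tau,X)$ and $Y$ is a finite set of sites with empty caps. Put
$$V_w:=\Big\{y\in\R^d:\rho_w(y)\le\min_{v\in X'}\rho_v(y)\Big\}.$$
We shall find such a set $Y\subseteq E$, with all $z_j$ in the interior of $\conv Y$, for which
\begin{equation}\label{shield}
\text{every }w\in(X'\setminus\tau)\cup\{z_1,\dots,z_m\}\text{ satisfies }V_w\cap V_{z_j}=\emptyset\text{ for some }j.
\end{equation}

{\em Step 1: \eqref{shield} suffices.} The sets $V_{z_j}$ are compact, and they stay bounded under small perturbations of $Y$. The conditions on $Y$ are therefore open, and we may take $Y\subseteq\cZ$. They persist when we add to $Y$ a distant frame for $X'\cup\{z_1,\dots,z_m\}$. After this $G(X'\cup z_I)$ does not depend on $I$, so
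$$\sum_{\tau'}\sum_I(-1)^{|I|}g(\tau',X'\cup z_I)=0.$$
Only sets with $|\tau'|\ge k+1$ contribute. If $\tau'\ne\tau$, pick $w\in\tau'\setminus\tau$ and take $j$ from \eqref{shield}. The face of $\tau'$ always lies in $V_w$, and the cell of $z_j$ lies in $V_{z_j}$. Hence $g(\tau',X'\cup z_I)$ does not depend on whether $j\in I$, and the inner sum vanishes. What remains is \eqref{mixed}.

{\em Step 2: a convexity property.} Let $O$ be the set of $a\in\R^d$ such that the site $(a,\mu)$ has empty cap. It is open and has bounded complement. Suppose that $y\in\R^d$ and $t\in\R$ satisfy
\begin{equation}\label{empty}
t\le\rho_v(y)\quad\text{for all }v\in\tau\cup(O\times\{\mu\}).
\end{equation}
We claim that if $v_1,\dots,v_n$, $n\ge2$, are distinct sites with $\rho_{v_i}(y)\le t$, then their caps have a common point.

Lift a site $v$ to $(v,\|v\|^2-m_v^2)\in\R^{d+1}$. For any $q=(v,s)\in\R^{d+1}$ put $\rho_q(y'):=\|y'\|^2-2\langle y',v\rangle+s$, which is affine in $q$. All lifts lie in the strictly convex set $\mathcal Q:=\{s\ge\|v\|^2-\mu^2\}$, whose boundary consists of the lifts of the sites with mark $\mu$. Let $\mathcal U$ be the open set of interior points $q$ of $\mathcal Q$ with $\rho_q>\rho_\tau$ on $F$. A non-vertical ray from the lift of a site of $\tau$ through $q\in\mathcal U$ leaves $\mathcal Q$ at the lift of a site of $O\times\{\mu\}$. So \eqref{empty} gives $\rho_q(y)\ge t$ on a dense subset of $\mathcal U$. As $q\mapsto\rho_q(y)$ is affine and not constant, $\rho_q(y)>t$ on all of $\mathcal U$.

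If the caps of the $v_i$ had no common point, then by separation some convex combination of the affine functions $\rho_{v_i}-\rho_\tau$ would be positive on $F$. We may take all its weights positive. The same combination of the lifts would be a point $q\in\mathcal U$ with $\rho_q(y)\le t$. This proves the claim.

{\em Step 3: construction of $Y$.} Take finite sets $A_1\subseteq A_2\subseteq\cdots$ with dense union in $O$, such that all $z_j$ lie in the interior of $\conv A_1$. Let $\Theta_n$ be a finite symmetric $1/n$-net of the unit sphere. Put
$$Y_n:=\{(a+r_nu,\mu):a\in A_n,\ u\in\Theta_n\},$$
with $r_n\in(0,1/n)$ so small that $Y_n\subseteq O\times\{\mu\}$. Suppose that \eqref{shield} fails for every $Y_n$. Then there are sites $w_n$ and points $y_{n,j}\in V_{w_n}\cap V_{z_j}$, $j=1,\dots,m$. The sets $V_{z_j}$ are bounded uniformly in $n$, and hence so are the $w_n$. Along a subsequence $w_n\to w$ and $y_{n,j}\to y_j$. Each $y_j$ satisfies \eqref{empty} with $t=\max(\rho_w(y_j),\rho_{z_j}(y_j))$. We may assume that one of the following two cases occurs.

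In the first case $w_n=w$ is a fixed element of $(N\setminus\tau)\cup\{z_1,\dots,z_m\}$. Then $F_w$ is a facet or one of the given caps. By Step 2 it meets every $F_{z_j}$, contrary to the hypothesis.

In the second case $w_n=(a_n+r_nu_n,\mu)\in Y_n$ and $u_n\to u$. Comparison with the other sites around $a_n$ shows that $u_n$ maximizes $\langle y_{n,j}-a_n,\cdot\rangle$ on $\Theta_n$. So all $y_j$ lie on the ray from $w$ with direction $u$. Let $y$ be the farthest of them. We have $w\ne z_j$, because $\rho_w\ge\rho_\tau$ on $F$. As $m_w=\mu$, the affine function $\rho_{z_j}-\rho_w$ is positive at the location of $w$. It is nonpositive at $y_j$, since $w_n\in X'$, and so it is nonpositive at $y$. Step 2 with $t=\rho_w(y)$ now shows that all caps $F_{z_j}$ have a common point, again contrary to the hypothesis.
\end{proof}

Let $L$ be the flat on which the sites of $\tau$ have equal power. Until the end of the proof of Lemma \ref{finite}, balls, half-spaces, interiors and boundaries are taken in $L$. Each $z\in\cZ\setminus\tau$ defines the half-space $\HH_z:=\{y\in L:\rho_z(y)\ge\rho_\tau(y)\}$, and $F(\tau,X)=\bigcap_{z\in X\setminus\tau}\HH_z$.

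Let $o$ be the common projection of the sites of $\tau$ onto $L$, and put $r_0:=\rho_\tau(o)+\mu^2\ge0$. For $s>0$ and a unit vector $u$ parallel to $L$, the site $(o+su,\mu)$ defines the half-space
$$\{y\in L:\langle y-o,u\rangle\le(s^2-r_0)/(2s)\}.$$
If $r_0>0$, the $\HH_z$ are therefore dense among all half-spaces. If $r_0=0$, then $\tau=\{(o,\mu)\}$, each $\HH_z$ has $o$ in its interior, and the $\HH_z$ are dense among the half-spaces with this property. We call this the \emph{pointed case}.

A \emph{lens} is a finite family of closed balls. In the pointed case each ball must have $o$ in its interior. As a set, a lens is the intersection of its balls, and we intersect lenses by uniting the families. The empty family is the lens $L$. Let $Z$ be a finite initial segment of an enumeration of $\cZ\setminus\tau$, and put
$$Z(K):=\{z\in Z:\HH_z\text{ contains one of the balls of the lens }K\}.$$
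Then $Z(K\cap K')=Z(K)\cup Z(K')$, and $\bigcap_{z\in Z(K)}\HH_z$ decreases to $K$ as $Z$ grows. For a star $(\tau,N)$ with $N\subseteq\cZ$ we abbreviate
$$P:=F(\tau,N),\qquad g_N[K]:=g(\tau,N\cup Z(K)).$$

\begin{lem}\label{cover}
Let $K_0,\dots,K_m$ be lenses. Suppose that the interiors of $K_1,\dots,K_m$ cover $P$, and that the intersection of $K_0$ with any facet of $P$ lies in one of these interiors. Then for all large $Z$
$$\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}g_N\Big[K_0\cap\bigcap_{i\in I}K_i\Big]=0.$$
\end{lem}

\begin{proof}
Let $B$ be one of the balls involved, with center $b$. For $z\in Z(B)$ let $t(z):=\dist(b,\partial\HH_z)$. Define the \emph{sliver} of $z$ as the set of points of $P$ which are not in the interior of $\HH_z$, but lie in $\HH_{z'}$ for all $z'\in Z(B)$ with $t(z')>t(z)$. Given $\delta>0$, density and compactness show that for large $Z$ every sliver lies in $B_{t(z)+\delta}(b)$. It then lies in a spherical cap of height $\delta$. Nonempty slivers have bounded $t(z)$, so their diameters tend to zero uniformly as $Z$ grows.

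By the Lebesgue number lemma, for large $Z$ each sliver lies in the interior of some $K_j$, $j\ge1$. For large $Z$ the same is true of the intersection of any facet of $P$ with $\bigcap_{z\in Z(K_0)}\HH_z$.

List each $Z(K_i)$ ball by ball, and within a ball by decreasing $t(z)$, allowing repetitions. Let $T_A$ be the operator which adds the set $A$ to the configuration. These operators commute, and
$$1-T_{\{a_1,\dots,a_n\}}=\sum_{l=1}^n(1-T_{\{a_l\}})T_{\{a_1,\dots,a_{l-1}\}}.$$
Apply this to each factor of $\prod_{i=1}^m(1-T_{Z(K_i)})$. The sum in the lemma becomes a sum of expressions \eqref{mixed}. In each of them $z_i$ is an entry of the $i$th list, and $X$ consists of $N$, $Z(K_0)$ and the predecessors of $z_1,\dots,z_m$ in their lists.

If $F=F(\tau,X)$ is empty, the expression is zero. Otherwise each cap $F_{z_i}$ lies in a sliver. Each facet of $F$ lies in a sliver or in the part of a facet of $P$ considered above. So each of these sets lies in the interior of some $K_j$. This interior misses $F_{z_j}$, because $K_j\subseteq\HH_{z_j}$. Lemma \ref{caps} applies.
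\end{proof}

\begin{lem}\label{finite}
For every finite family of stars $(\tau,N)$ with $N\subseteq\cZ$ there is a function $\psi$ such that each member satisfies
\begin{equation}\label{add}
g(\tau,N)=\sum_{w\in N\setminus\tau}\psi\big(w,N(\tau\cup w,N)\big).
\end{equation}
\end{lem}

\begin{proof}
Call a function on the family \emph{additive} if it has the form of the right side of \eqref{add}. The additive functions form a vector space. For $\emptyset\ne I\subseteq N\setminus\tau$ put $P_I:=F(\tau\cup I,N)$ and $J=J_I:=N(\tau\cup I,N)$. A sum over the nonempty faces $P_I$ of terms depending only on $(I,J_I)$ is additive, as one sees by dividing each term equally among the $w\in I$. We shall apply Lemma \ref{cover} to thin neighborhoods of the facets. In the pointed case we use the pyramids over the facets instead.

{\em Step 1: the lenses.} Write $\HH_w=\{\ell_w\le0\}$ with $\ell_w$ affine, normalized in the pointed case by $\ell_w(o)=-1$. For $I\subseteq M\subseteq N$ define a family $\mathcal D(I,M)$ of half-spaces as follows. In the pointed case it consists of
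$$\{\ell_w\ge-1\}\quad\text{and}\quad\{\ell_w\ge\ell_v\},\qquad w\in I,\ v\in M\setminus(\tau\cup w).$$
Otherwise it consists of the half-spaces $\{\ell_w\ge0\}$, $w\in I$. Put $P_I^*:=\conv(P_I\cup o)$ in the pointed case and $P_I^*:=P_I$ otherwise. Then
\begin{equation}\label{limits}
\partial P\cap\bigcap\mathcal D(I,N)=P_I,\qquad
F(\tau,J)\cap\bigcap\mathcal D(I,J)=P_I^*\quad\text{if }P_I\ne\emptyset.
\end{equation}
To check the second identity in the pointed case, note that the left side is given by $\ell_w=t-1$ for $w\in I$ and $\ell_v\le t-1$ for $v\in J\setminus\tau$, with $t\in[0,1]$. For fixed $t$ this is $o+t(P_I-o)$; for $t=0$ we use that $P_I$ is bounded. In both cases $P_I^*\cap\partial P=P_I$, and $\ell_v<0$ on $P_I^*$ for $v\in N\setminus J$.

Fix a ball $\Omega$ containing all polytopes of the family, and let $\eps>0$. For each of the finitely many half-spaces $D$ above, choose a ball which has $D\cap\Omega$ in its interior and lies within distance $\eps$ of $D$. Let $K(I,M)$ be the lens formed by the balls chosen for $\mathcal D(I,M)$, and put $K(\emptyset,N):=L$. Choose also lenses $U_1,\dots,U_n$ whose interiors cover $\Omega$. In the pointed case let each lie within distance $\eps$ of a segment $[o,b]$, $b\in\Omega$. Otherwise let each lie within distance $\eps$ of a point. Put $Q_j:=\bigcap_{z\in Z(U_j)}\HH_z$.

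We take first $\eps$ small and then $Z$ large. By \eqref{limits} and compactness, the following then hold throughout the family.
\begin{enumerate}[(A)]
\item If $P_I=\emptyset$, then $K(I,N)$ misses $\partial P$.
\item If $P_I\ne\emptyset$, then $\partial P\cap K(I,J)$ lies in the interior of every ball of $K(I,N)$ which is not a ball of $K(I,J)$. Moreover, the sites of $N\setminus J$ have empty caps on $F(\tau,J\cup Z(K(I,J)))$.
\item If $Q_j$ meets the facet $P_w$, then $\ell_v<0$ on $Q_j\cap\HH_w$ for all $v\in N\setminus J_w$.
\end{enumerate}
For the first part of (B), observe that $\partial P\cap K(I,J)$ shrinks to $P_I$, on which $\ell_w=0>\ell_v$ for $w\in I$ and $v\in N\setminus J$. For (C), let $y\in Q_j\cap P_w$. Then $Q_j\cap\HH_w$ lies within distance $O(\eps)$ of $y$, or of $[o,y]$ in the pointed case, and hence of $P_w^*$.

{\em Step 2: the terms attached to faces.} Put $U_A:=\bigcap_{j\in A}U_j$ and
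$$\Gamma_N[K]:=\sum_{A\subseteq\{1,\dots,n\}}(-1)^{|A|}g_N[K\cap U_A].$$
The facet $P_w$ lies in the interior of $K(w,N)$. Lemma \ref{cover}, applied with $K_0=L$ to the cover by all $U_j$ and all $K(w,N)$, gives
$$\sum_{I\subseteq N\setminus\tau}(-1)^{|I|}\Gamma_N[K(I,N)]=0.$$
Let $I\ne\emptyset$. If $P_I=\emptyset$, then $\Gamma_N[K(I,N)]=0$ by (A) and Lemma \ref{cover} with $K_0=K(I,N)$. If $P_I\ne\emptyset$, apply Lemma \ref{cover} with $K_0=K(I,J)$ to the cover by the $U_j$ and the lens formed by the remaining balls of $K(I,N)$. By (B),
$$\Gamma_N[K(I,N)]=\Gamma_N[K(I,J)]=\sum_A(-1)^{|A|}g\big(\tau,J\cup Z(K(I,J)\cap U_A)\big).$$
This depends only on $(I,J)$. Therefore
$$\Gamma_N[L]=g(\tau,N)+\sum_{A\ne\emptyset}(-1)^{|A|}g_N[U_A]$$
is additive. It remains to show that $N\mapsto g_N[U_A]$ is additive for each $A\ne\emptyset$.

{\em Step 3: the remaining terms.} The polytope $Q:=\bigcap_{j\in A}Q_j$ does not depend on $N$. We may assume that it is nonempty. By genericity it then contains a point $b$ which lies on no facet hyperplane of the family. The function $\1\{b\in P\}$ is additive, being the signed number of facets of $P$ crossed by a fixed generic ray from $b$. Put
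$$r(N):=g_N[U_A]-g(\tau,\tau\cup Z(U_A))\1\{b\in P\},\qquad I(N):=\{w\in N\setminus\tau:P_w\cap Q\ne\emptyset\}.$$
If $I(N)=\emptyset$, then $Q$ lies in the interior of $P$ or misses $P$, and so $r(N)=0$. Hence in all cases
$$r(N)=\sum_{w\in I(N)}r(N)/|I(N)|.$$
The condition $w\in I(N)$ depends only on $(w,J_w)$. When it holds, (C) gives $g_N[U_A]=g(\tau,J_w\cup Z(U_A))$ and $Q\cap P=Q\cap F(\tau,J_w)$, as well as $I(N)\subseteq J_w$. So $r(N)$ and $I(N)$ are then determined by $(w,J_w)$ too. Thus $r$ is additive.
\end{proof}

The function $\psi$ in Lemma \ref{finite} depends on the family. We now construct a single measurable one. The argument uses mixed differences in the manner of the Hoeffding decomposition \cite{Ho}.

\begin{prop}\label{descent}
Let $g$ be conservative of level $k<d$. There is a measurable translation invariant function $\psi$ such that almost every star $(\tau,N)$ with $|\tau|=k+1$ satisfies
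$$g(\tau,N)=\sum_{w\in N\setminus\tau}\psi\big(\tau,w,N(\tau\cup w,N)\big).$$
\end{prop}

\begin{proof}
For a sequence $\cZ_0$ in $E$, let $\cZ_\tau$ be its translate by the centroid of $\tau$. For finite $S$, call $(\tau,S)$ \emph{admissible} if $\tau$, $S$, $\cZ_\tau$ are disjoint and their union is good. By Fubini's theorem we can fix $\cZ_0$ such that almost every pair is admissible. Admissibility is measurable and translation invariant, and it passes to subsets of $S$.

Fix $\tau$. We regard \eqref{add} as a linear system, with one equation for each star $(\tau,N)$ and one unknown $\psi(w,J)$ for each star $(\tau\cup w,J)$. The \emph{type} of an equation or unknown is the set of its sites outside $\tau\cup\cZ_\tau$. An equation of type $S$ involves only unknowns whose types are subsets of $S$. By induction on $|S|\ge0$, for admissible $(\tau,S)$ we assign values to the unknowns of type $S$ so that all equations of type $S$ hold.

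{\em Solvability.} Given the unknowns of smaller type, we have countably many equations, each in finitely many unknowns. Such a system is solvable if every finite linear combination of equations in which all unknowns cancel is a true identity. Consider such a combination, with stars $N_i$ and coefficients $c_i$. Let $e(N)$ be the left side of \eqref{add} minus the right side, with the unknowns of type $S$ set to zero. We must show that $\sum_ic_ie(N_i)=0$.

For the sites $s\in S$ choose distinct sites $s'\in\cZ_\tau$ which occur in no $N_i$. For $T\subseteq S$ let $N_i^T$ be obtained from $N_i$ by replacing each $s\in T$ by $s'$. We take $s'$ so close to $s$ that these replacements preserve the face lattices of all $F(\tau,N_i)$. Now combine the equations for the $N_i^T$ with coefficients $(-1)^{|T|}c_i$.

In this combination the unknowns of every type cancel. Indeed, an unknown of type $S$ has total coefficient zero in the original combination, so its copies contribute nothing. Any other unknown of the original combination omits some $s\in S$, and its copies for $T\not\ni s$ and $T\cup s$ cancel each other. Lemma \ref{finite} therefore gives $\sum_{i,T}(-1)^{|T|}c_ig(\tau,N_i^T)=0$, and hence
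$$\sum_{i,T}(-1)^{|T|}c_i\,e(N_i^T)=0.$$
For $T\ne\emptyset$ we have $e(N_i^T)=0$ by induction. This proves solvability.

{\em Measurability.} Order $\tau$ and $S$ lexicographically. The possible equations and unknowns are then indexed by fixed countable sets. The coefficients are integers, and both they and the constant terms are measurable translation invariant functions of $(\tau,S)$. Go through the unknowns in order. If some finite rational combination of the equations expresses the current unknown in terms of earlier ones, use the first such combination to define it. Otherwise give it the value zero. Each step preserves consistency, so we obtain a solution, and it is measurable and translation invariant.

Finally, $(\tau,N\setminus\tau)$ is admissible for almost every star. Let $\psi(\tau,w,J)$ be the value assigned to $\psi(w,J)$ if $(\tau,J\setminus\tau)$ is admissible, and zero otherwise.
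\end{proof}

It remains to treat scores of level $d$. Such a score is a function $g(\Sigma)$ of $d+1$ sites, and we use group cohomology to identify it. Let $\mathcal L^n$ be the space of measurable real functions on $E^{n+1}$ modulo null sets, with local convergence in measure. Put
$$\delta\omega(x_0,\dots,x_{n+1}):=\sum_i(-1)^i\omega(x_0,\dots,\widehat{x_i},\dots,x_{n+1}),$$
and let $\vol\in\mathcal L^d$ be the oriented volume of a simplex.

\begin{lem}\label{cohom}
If $\omega\in\mathcal L^d$ is alternating and translation invariant and $\delta\omega=0$, then $\omega=\gamma\vol+\delta\beta$ for a constant $\gamma$ and an alternating translation invariant $\beta\in\mathcal L^{d-1}$.
\end{lem}

\begin{proof}
We use the following known facts about the measurable cohomology $H^*_m(\R^d,\cdot)$ with coefficients in Polish modules. It equals the group of invariants in degree zero, it has long exact sequences, and it vanishes in positive degrees on the regular modules $L^0(\R^d,A)$ \cite{Mo}. With coefficients in $\R$ it agrees with continuous cohomology \cite[Theorem A]{AM}. By van Est's theorem \cite{HM}, the latter is the exterior algebra of the dual of $\R^d$, and so is one-dimensional in degree $d$.

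The sequence $0\to\R\to\mathcal L^0\to\mathcal L^1\to\cdots$ is exact by Fubini's theorem. Each $\mathcal L^n$ is a regular module, since $E^{n+1}\cong\R^d\times(E^{n+1}/\R^d)$. So the complex of invariant functions computes $H_m^*(\R^d,\R)$.

The invariant cocycle $\vol$ is not the coboundary of an invariant function. To see this, take the standard $\mathbb Z^d$-periodic triangulation of the cubic grid. Give the $3^d$ classes of vertices modulo $3\mathbb Z^d$ independent marks and independent small displacements with a density. Sum over the positively oriented simplices in one period. For alternating invariant $\beta$ the sum of $\delta\beta$ is zero, while the sum of $\vol$ is $3^d$. As antisymmetrization commutes with $\delta$, the lemma follows.
\end{proof}

\begin{prop}\label{vertex}
Let $g$ be conservative of level $d$. There are a constant $\gamma$ and a measurable translation invariant function $a(x,\Sigma)$, $x\in\Sigma$, such that
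\begin{equation}\label{share}
\sum_{x\in\Sigma}a(x,\Sigma)=g(\Sigma),\qquad
\sum_{\Sigma\ni x:\,F(\Sigma,X)\ne\emptyset}a(x,\Sigma)=\gamma\Vol(C(x,X)).
\end{equation}
Here $|\Sigma|=d+1$. The first identity holds for almost every $\Sigma$, and the second for every bounded cell of a generic configuration.
\end{prop}

\begin{proof}
Let $o_\Sigma$ be the point at which the sites of $\Sigma$ have equal power. Take $d+2$ sites $S$ in a good set. They satisfy an affine dependence $\sum_{x\in S}c_xx=0$, $\sum_{x\in S}c_x=0$, with all $c_x\ne0$. By genericity $\kappa:=\sum_xc_x(\|x\|^2-m_x^2)$ is not zero, and we choose the sign so that $\kappa<0$. Put $S_+:=\{x\in S:c_x>0\}$. For a frame $Y$ of $S$,
$$\sum_{I\subseteq S_+}(-1)^{|I|}G(Y\cup(S\setminus I))=0.$$
We compute the coefficient of $g(\Sigma)$ in this sum. Put $b_x:=\rho_x(o_\Sigma)-\rho_\Sigma(o_\Sigma)$. The set $\Sigma$ defines a vertex exactly when its sites are present and no site with $b_x<0$ is present. So the coefficient vanishes unless $c_xb_x\le0$ for all $x\in S$.

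Since $\sum_xc_xb_x=\kappa$, this condition bounds all $b_x$, $x\in S$. It therefore bounds $o_\Sigma$, $\rho_\Sigma(o_\Sigma)$ and the sites of $\Sigma$ in terms of $S$ alone. If the frame is distant, only the sets $\Sigma=S\setminus x$ can thus contribute. For these $c_xb_x=\kappa<0$, and the coefficient is $-\sgn c_x$. Hence
$$\sum_{x\in S}\sgn(c_x)\,g(S\setminus x)=0.$$
By Cramer's rule, this says that $\omega:=\sgn(\vol)\,g$ satisfies $\delta\omega=0$ almost everywhere. Lemma \ref{cohom} gives
$$g(\Sigma)=\gamma\Vol(\conv\Sigma)+\sum_{w\in\Sigma}\beta_w(\Sigma\setminus w),$$
where $\beta_w(\{x_1,\dots,x_d\}):=\sgn(\vol(w,x_1,\dots,x_d))\,\beta(x_1,\dots,x_d)$. We distribute both parts among the sites of $\Sigma$.

Divide $\beta_w(\Sigma\setminus w)$ equally among the sites of $\Sigma\setminus w$. An edge $F(\tau,X)$ of a bounded cell has two endpoints $F(\tau\cup w,X)$ and $F(\tau\cup w',X)$, with $w$ and $w'$ on opposite sides of the affine hull of $\tau$. Thus $\beta_w(\tau)+\beta_{w'}(\tau)=0$, and these shares contribute nothing to the second sum in \eqref{share}.

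For the volume we use the classical signed decomposition into orthoschemes. Given an ordering $(x_0,\dots,x_d)$ of $\Sigma$, let $e_1,\dots,e_d$ be the Gram--Schmidt basis obtained from the $x_i-x_0$, and put $t_i:=\langle o_\Sigma-x_0,e_i\rangle$. Give $x_0$ the sum of $\gamma\,t_1\cdots t_d/d!$ over the orderings which start with $x_0$.

Let $\tau_i:=\{x_0,\dots,x_i\}$, and let $o_i$ be the projection of $o_\Sigma$ onto the affine hull of $\tau_i$. Then $t_i$ is the signed distance from $o_i$ to the facet $\conv\tau_{i-1}$ of $\conv\tau_i$. It is also the signed distance from $o_{i-1}$ to the facet $F(\tau_i,X)$ of $F(\tau_{i-1},X)$. The volume of a $j$-polytope is $1/j$ times the sum of the volumes of its facets, weighted by their signed distances from any point of its affine hull. Iterating this formula for $\conv\Sigma$ and for $C(x,X)$ gives \eqref{share}.
\end{proof}

\section{Proofs of the main results}

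\noindent{\bf Preliminary lemmas.} We write $c$ for positive constants which may change from line to line. For a functional $U$ of $\eta$ put $D_zU:=U(\eta\cup z)-U(\eta)$, and write $D^n$ for the iterated differences. The first lemma is a standard stabilization estimate; compare \cite[Section 3]{FPY}.

\begin{lem}\label{local}
For $z\in E$ there is a random radius $R=R_z$ with $\PP(R>r)\le ce^{-r/c}$ and the following properties. Let $X=\eta$ or $X=\eta\cup z'$.
\begin{enumerate}[(i)]
\item Inserting $z$ into $X$ alters only the stars of sites in $B_{5R}(z)$. The cells of these sites lie in $B_{8R}(z)$. Their stars are not altered by inserting a site outside $B_{10R}(z)$.
\item Let $\xi$ satisfy the $p$-moment condition, let $1\le q<p$, and put
$$M_z:=\sum_{x\in(X\cup z)\cap B_{5R}(z)}\big(|\xi(x,X)|+|\xi(x,X\cup z)|\big).$$
Then $\|RM_z\1\{R\ge t\}\|_q\le ce^{-t/c}$ for all $t\ge0$ and almost all $z,z'$.
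\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the least integer $r>\mu$ such that every point of $B_{8r}(z)$ is within distance $r$ of a site of $\eta$. The tail bound follows by covering $B_{8r}(z)$ with a bounded number of balls of radius $r/2$.

Consider any configuration containing $\eta$. If $y\in B_{8R}(z)$ lies in the cell of $x$, then $\|y-x\|^2\le R^2+\mu^2<4R^2$. If $x\in B_{5R}(z)$ and $\|y-x\|\ge3R$, then some $w\in\eta$ has $\|y-w\|\le\|y-x\|-2R$. This gives $\rho_w(y)\le\|y-x\|^2-8R^2<\rho_x(y)$, so the cell of $x$ lies in $B_{3R}(x)$. These two facts imply (i).

For fixed $r$, the Mecke formula bounds the expected sum of the $p$th powers of the scores in $B_{5r}(z)$ by $cr^d$. H\"older's inequality then gives $\|M_z\1\{R=r\}\|_q\le cr^d\,\PP(R\ge r)^{1/c}$. Multiply by $r$ and sum over $r\ge t$.
\end{proof}

For a square integrable functional $V$ put
$$\|V\|_*^2:=\sum_{n\ge0}\frac1{(n+1)!}\int(\E D^n_{z_1,\dots,z_n}V)^2\,\dint\nu^n.$$
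By the Fock space representation \cite[Theorem 1.1]{LP}, the same series with $n!$ in place of $(n+1)!$ equals $\E V^2$. So $\|\cdot\|_*$ is a shift invariant norm with $\|V\|_*\le\|V\|_2$. If $U$ is integrable and $\int\E(D_zU)^2\,\nu(\dint z)<\infty$, then $U$ is square integrable by the Poincar\'e inequality \cite{LPS}, and
\begin{equation}\label{fock}
\Var U=\int\|D_zU\|_*^2\,\nu(\dint z).
\end{equation}

Put $S_\la:=\sum_{x\in\eta}\xi(x,\eta)\1\{C(x,\eta)\subseteq W_\la\}$. For a unit vector $u$ and $s\in\R$, define $\Delta_m^{u,s}$ like $\Delta_{(\0,m)}$, but with each score multiplied by the indicator that its cell lies in $\{y:\langle y,u\rangle\le s\}$. Set
\begin{equation}\label{surf}
\sigma_\partial^2(\xi):=\sum_{u}\int_\R\int_\MM\|\Delta_m^{u,s}\|_*^2\,\Q(\dint m)\,\dint s,
\end{equation}
where $u$ runs over the $2d$ outer normals of the cube.

\begin{lem}\label{var}
Let $\xi$ satisfy the $p$-moment condition for some $p>2$. Then
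\begin{equation}\label{bulk}
\sigma^2(\xi)=\lim_{\la\to\infty}\la^{-1}\Var S_\la=\int_\MM\|\Delta_{(\0,m)}\|_*^2\,\Q(\dint m)<\infty.
\end{equation}
If condition (b) of Theorem \ref{main} holds, then $\la^{-(d-1)/d}\Var S_\la\to\sigma_\partial^2(\xi)<\infty$. If in addition $\xi$ is nonzero, then $\sigma_\partial^2(\xi)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{local}, $D_zS_\la=\Delta_z\1\{z\in W_\la\}$ unless $8R_z\ge\dist(z,\partial W_\la)$. The $L^2$ norm of the difference is thus at most $c\exp(-\dist(z,\partial W_\la)/c)$. The same holds for the sum defining $\sigma^2(\xi)$. Now \eqref{fock} gives \eqref{bulk}.

Assume (b). Lemma \ref{local} then gives $\|\Delta_m^{u,s}\|_2\le ce^{-|s|/c}$. In \eqref{fock} for $U=S_\la$, the sites farther than $\log^2\la$ from $\partial W_\la$ contribute $o(1)$. Among the others, those within $\log^2\la$ of two facet hyperplanes contribute $O(\la^{(d-2)/d}\log^4\la)$. Each remaining site $z$ is close to a single facet, with outer normal $u$, say, and has signed depth $s$. Up to an $L^2$ error which is smaller than any power of $\la$, the variable $D_zS_\la$ is then a shift of $\Delta^{u,s}_{m_z}$. Integration gives the limit \eqref{surf}.

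Suppose that $\sigma_\partial^2(\xi)=0$. Fix one of the normals $u$, and call $\langle y,u\rangle$ the height of $y$. For $\Q$-almost every $m$, the step function $s\mapsto\Delta_m^{u,s}$ almost surely vanishes almost everywhere. Let $z:=(\0,m)$, and suppose that its cell in $\eta\cup z$ is nonempty. Let $v$ be the highest vertex of this cell.

Almost surely, distinct $(d+1)$-subsets $\Sigma$ of $\eta\cup z$ have points $o_\Sigma$ of distinct heights, since the difference of the heights is a nonzero rational function of the locations. Moreover, $v$ is not the highest vertex of a second cell. Otherwise all $d+1$ edges at $v$ would descend, and the cells at $v$ could not cover a neighborhood of $v$. So no other cell of $\eta$ or of $\eta\cup z$ has its top at the height of $v$. The jump of $s\mapsto\Delta_m^{u,s}$ at this height is therefore $\xi(z,\eta\cup z)$. Hence this score is zero almost surely.
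\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} The equivalence of (a) and (b) follows from \eqref{bulk}, because $\|\cdot\|_*$ is a norm. The rest of the proof uses no moment condition.

Assume (c). By the Mecke formula, for almost every $z$ the identity \eqref{law} holds almost surely for $\eta\cup z$ as well. Let $A$ be the finite set consisting of $z$ and the sites whose stars are altered by inserting $z$. Sum \eqref{law} over $A$, before and after the insertion. The union of the cells of $A$ does not change. The fluxes between two sites of $A$ cancel. The fluxes between $A$ and its complement are determined by the stars of the sites outside $A$, and so do not change. Thus $\Delta_z=0$.

Assume (b), and regard $\xi$ as a face score $g_0$ which vanishes for $|\tau|\ge2$. We first check that $g_0$ is conservative. Let $z$ be interior to $X$. For all large $r$ we have $X\cup z\subseteq B_r(\0)$, and every site outside $B_r(\0)$ has empty caps on the bounded cells of $X$. For such $r$, the event $\eta\cap B_r(\0)=X$ implies $\Delta_z=G_0(X\cup z)-G_0(X)$. If \eqref{cons} failed on a set of positive measure, a single integer $r$ would serve for a subset of positive measure. This contradicts (b), since $\eta\cap B_r(\0)$ has a positive density.

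We now define conservative face scores $g_k$ of level $k$ for $k=1,\dots,d$. Given $g_k$ with $k<d$, take $\psi$ from Proposition \ref{descent}. Put $g_{k+1}:=0$ for $|\tau|\le k+1$, put $g_{k+1}:=g_k$ for $|\tau|\ge k+3$, and put
$$g_{k+1}(\tau,N):=g_k(\tau,N)+\sum_{w\in\tau}\psi(\tau\setminus w,w,N)\qquad\text{for }|\tau|=k+2.$$
For almost every $X$, the totals of $g_k$ and $g_{k+1}$ differ only by the values of $\psi$ at bounded facets of unbounded faces. Inserting an interior site neither creates nor alters an unbounded face. Hence $g_{k+1}$ is conservative.

Call two cell scores \emph{equivalent} if their difference has the form $\sum_w\phi(x,w,X)$ at almost every star, for some flux $\phi$. Suppose that $b(x,\tau)$ is a measurable translation invariant function of $x\in\tau$ and of the star of $\tau$, and that $\sum_{x\in\tau}b(x,\tau)=0$. Then for every bounded cell
\begin{equation}\label{bal}
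\sum_{\tau\ni x}b(x,\tau)=\sum_{w\ne x}\phi(x,w,X),\qquad
\phi(x,w,X):=\sum_{\tau\supseteq\{x,w\}}\frac{b(x,\tau)-b(w,\tau)}{|\tau|},
\end{equation}
where the sums run over nonempty faces. This $\phi$ is a flux, because the star of $\{x,w\}$ determines the stars of all $\tau\supseteq\{x,w\}$.

Define cell scores by $\xi_k(x,X):=\sum_{\tau\ni x}g_k(\tau,X)/|\tau|$ for bounded cells, so that $\xi_0=\xi$. Almost everywhere, $\xi_k-\xi_{k+1}$ has the form \eqref{bal}, with $b$ supported on $|\tau|=k+2$ and
$$b(x,\tau)=\sum_{w\in\tau}\psi\big(\tau\setminus w,w,N(\tau,X)\big)\Big(\frac{\1\{x\ne w\}}{k+1}-\frac1{k+2}\Big).$$
So $\xi$ is equivalent to $\xi_d$. Finally apply Proposition \ref{vertex} to $g_d$, and use \eqref{bal} with
$$b(x,\Sigma):=\frac1{d+1}\sum_{w\in\Sigma}a(w,\Sigma)-a(x,\Sigma).$$
This shows that $\xi_d$ is equivalent to $\gamma\Vol(C(x,X))$. Thus \eqref{law} holds at almost every star. By the Mecke formula, it holds almost surely at all sites of $\eta$. \qed

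\vskip.3cm
\noindent{\bf Proof of Theorem \ref{clt}.} In case (i) put $\Lambda:=W_\la$ and $v_\la:=\la$. In case (ii) put $\Lambda:=\partial W_\la$ and $v_\la:=\la^{(d-1)/d}$. By Theorem \ref{main} and Lemma \ref{var}, the ratio $\Var S_\la/v_\la$ converges to the asserted variance, which is positive and finite.

Lemma \ref{local}, together with condition (b) in case (ii), gives for almost all $z,z'$
\begin{align*}
a(z)&:=\|D_zS_\la\|_4\le c\,e^{-\dist(z,\Lambda)/c},\\
b(z,z')&:=\|D^2_{z,z'}S_\la\|_4\le c\,e^{-(\dist(z,\Lambda)+\|z-z'\|)/c}.
\end{align*}
We apply the second order Poincar\'e inequality \cite[Theorem 1.1]{LPS}. Combined with H\"older's inequality, it bounds the Wasserstein distance between the standardized $S_\la$ and $\mathcal N(0,1)$ by
$$\frac{c}{\Var S_\la}\Big(\int\big[a(z_1)a(z_2)b(z_1,z_3)b(z_2,z_3)+b(z_1,z_3)^2b(z_2,z_3)^2\big]\dint\nu^3\Big)^{1/2}+\frac{\int a^3\,\dint\nu}{(\Var S_\la)^{3/2}}.$$
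Both integrals are $O(v_\la)$, so the bound is $O(v_\la^{-1/2})$.

It remains to compare $H_\la(\xi)$ with $S_\la$. Write $\la H_\la(\xi)-S_\la=U_\la+U'_\la$, where $U_\la$ collects the cells of diameter at most $\la^{1/d}/2$ and $U'_\la$ collects the others. For the former,
$$0\le\frac{\la}{\Vol(W_\la\ominus C)}-1\le c\,\la^{-1/d}\diam C.$$
Hence \eqref{fock} and Lemma \ref{local} give $\Var U_\la=O(\la^{1-2/d})=o(v_\la)$. By the Mecke formula, both $\E|U'_\la|$ and $\la|\E H_\la(\xi)-\theta(\xi)|$ are at most
$$\la\,\E\big[|\xi(\0_M,\eta\cup\0_M)|\,\1\{\diam C(\0_M,\eta\cup\0_M)>\la^{1/d}/2\}\big],$$
which tends to zero. Therefore $\la(H_\la(\xi)-\theta(\xi))-(S_\la-\E S_\la)$ is $o(v_\la^{1/2})$ in $L^1$, and both assertions follow. \qed

\section{Proofs of Theorems \ref{cont} and \ref{dist}}

We recall three results on valuations. A function $h$ is \emph{weakly additive} if
$$h(K)+h(K\cap H)=h(K\cap H^+)+h(K\cap H^-)$$
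for every hyperplane $H$ with closed half-spaces $H^\pm$. A weakly additive function on polytopes is a valuation on polytopes. If it extends continuously to all compact convex sets, then the extension is a valuation, by Groemer's theorem. For both facts see \cite[Section 6.2]{Sc14}. Finally, Klain \cite{Kl} and Schneider \cite{Sc96} showed that a continuous translation invariant valuation which vanishes on all lower-dimensional sets has the form given in Theorem \ref{cont}.

\vskip.3cm
\noindent{\bf Proof of Theorem \ref{cont}.} If $h$ has the stated form, then \eqref{law} holds with
$$\phi(x,w,X):=f\Big(\frac{w-x}{\|w-x\|}\Big)\,\mathcal H^{d-1}\big(F(\{x,w\},X)\big).$$

Conversely, let $\sigma^2(\xi_h)=0$, so that $\xi_h$ is conservative. Let $P$ be a $d$-polytope, and let $H$ be a hyperplane with unit normal $u$ through an interior point $x$ of $P$. Let $X_0$ consist of $x$ and its mirror images in the facet hyperplanes of $P$. Let $X$ be $X_0$ together with $d+1$ distant sites whose convex hull has $X_0$ in its interior. Put $z:=x+\eps u$, and give all sites the mark $\mu$. Then $C(x,X)=P$, and $z$ is interior to $X$ for small $\eps$. The identity
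$$\sum_{w\in X_0\cup z}h(C(w,X\cup z))=\sum_{w\in X_0}h(C(w,X))$$
holds for almost every small perturbation of $(X,z)$. All cells in it are convex bodies, so by continuity it holds for $(X,z)$ itself.

As $\eps\to0$, the cells of $x$ and $z$ converge to $P\cap H^-$ and $P\cap H^+$. The other cells converge to the corresponding cells of $X$. Thus
$$h(P)=h(P\cap H^+)+h(P\cap H^-).$$
Extended by zero to lower-dimensional polytopes, $h$ is therefore a valuation on polytopes.

For a polytope $P$ and a vector $e$, the sets $P+[0,e]$ and $P+[-e,0]$ have intersection $P$ and union $P+[-e,e]$. Hence
$$h(P)=2h(P+[0,e])-h(P+[0,2e]).$$
Applying this in each coordinate direction expresses $h(P)$ as a fixed linear combination of values $h(P+B)$, where the $B$ are $d$-dimensional boxes. This expression is continuous on all compact convex sets. By approximation it equals $h$ on convex bodies and vanishes on lower-dimensional sets. The results quoted above give the stated form. If $h$ is rotation invariant, averaging over rotations replaces $f$ by its mean, which is zero. \qed

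\vskip.3cm
\noindent{\bf Proof of Theorem \ref{dist}.} (i) Let $0\le\xi\le1$ and $\sigma^2(\xi)=0$. Almost surely, for each integer $r$ the set $X:=\eta\cap B_r(\0)$ is contained in a good set. Choose a frame $Y$ for $X$ so distant that it does not alter the bounded cells of $X$. Lemma \ref{frame} gives
$$G(X)\le G(Y\cup X)=G(Y)\le2d+2.$$
Letting $r\to\infty$, we obtain $\sum_{x\in\eta}\xi(x,\eta)\le2d+2$. By stationarity, $\xi$ vanishes almost surely.

(ii) The law of $V_j$ on nonempty cells is absolutely continuous. Indeed, moving one neighbor radially shifts the corresponding facet by a nonconstant analytic function of its distance. As long as the facet is present, $V_j^{1/j}$ is a strictly increasing and concave function of the shift, and so is locally bi-Lipschitz. We may therefore modify $f$ on null sets. Sufficiency now follows from Theorem \ref{main}.

Suppose that $\sigma^2(\xi_h)=0$, and fix $v_0>0$. Consider stars whose cell $P$ is close to a cube which is centered at the generator and has $V_j=v_0$. Let $z_1$ and $z_2$ cut small caps off two opposite corners. No facet meets both caps, so Lemma \ref{caps} applies to almost all such configurations. Put $v:=V_j(P)$, and let $a$ and $b$ be the decreases in $V_j$ caused by $z_1$ and by $z_2$. Since $V_j$ is a valuation, \eqref{mixed} reads
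\begin{equation}\label{cauchy}
f(v)-f(v-a)-f(v-b)+f(v-a-b)=0.
\end{equation}
Fix typical values of all parameters except the distances from the generator to one neighbor, to $z_1$ and to $z_2$. The map from these three distances to $(v,a,b)$ is locally Lipschitz, so it sends null sets to null sets. By the intermediate value theorem, its range contains $(v_0-\delta,v_0+\delta)\times(0,\delta)^2$ for some $\delta>0$. Hence \eqref{cauchy} holds almost everywhere in this box.

Translation is continuous in measure, so \eqref{cauchy} holds for all $a,b\in(0,\delta)$ and almost every $v$. Thus $f(v)-f(v-a)$ is almost everywhere equal to a constant near $v_0$. This constant is continuous and additive in $a$, and hence linear. So $f$ is almost everywhere affine near $v_0$, and therefore on all of $(0,\infty)$. Theorem \ref{cont} now shows that this affine function of $V_j$ is a multiple of the volume, which gives the assertion. \qed

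\end{document}
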